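\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The Hua Operators on Tube Domains\\ over Non-Symmetric Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D$ be the tube domain over an arbitrary homogeneous convex cone of rank $r$. We construct a finite system of differential operators on $\D$ whose bounded solutions are exactly the Poisson--Szeg\H{o} integrals of bounded functions on the Shilov boundary. For symmetric cones such a characterization is due to Johnson and Kor\'anyi. Our theorem holds for a $2r$-parameter family of kernels, which includes the Poisson kernels of homogeneous line bundles. It also holds for every cone built by successive Schur complements, whether or not a group acts transitively on it. We deduce a description of the Poisson transforms of $L^p$ functions, and we show that $r+1$ scalar equations suffice. Some hypothesis on the cone is necessary: for the cone over a square, no system of linear differential equations characterizes the Poisson--Szeg\H{o} integrals.
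\end{abstract}

\section{Introduction and main result}

Let $\Omega$ be an open convex cone containing no line in a real vector space $V$, and let $\Omega^*$ be the open dual cone. We write the tube over $\Omega$ as $\D=\Omega+iV$, with points $\zeta=y+ix$. Its Poisson--Szeg\H{o} kernel \cite{K,SW} is
\begin{equation}\label{PS}
(2\pi)^{-\dim V}\,\frac{|S(y+ix)|^2}{S(2y)},\qquad S(\zeta)=\int_{\Omega^*}e^{-\ip\xi\zeta}d\xi .
\end{equation}

When $\Omega$ is symmetric, Johnson and Kor\'anyi \cite{JK} proved that the Poisson--Szeg\H{o} integrals are characterized by a system of second order equations, found in the classical cases by Hua \cite{H}. This answered a question usually attributed to Stein. Lassalle \cite{L} reduced the number of equations to $\dim V$. Shimeno \cite{Sh} allowed a complex parameter, and Boussejra \cite{Bo} and Koufany--Zhang \cite{KZ} allowed a homogeneous line bundle. For symmetric domains which are not tubes, Berline and Vergne \cite{BV} used operators of order three.

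The question makes sense for every cone, but these results depend on the semisimple group of the domain. By a theorem of Xu and Nomura (see \cite{N}), the Poisson--Szeg\H{o} kernel of a homogeneous Siegel domain is harmonic for the Bergman metric only if the domain is symmetric. Damek, Hulanicki and Penney \cite{DHP} extended the second order system of \cite{JK} to all bounded homogeneous domains, and Penney \cite{P} studied the boundary values of its solutions. That system contains the Laplace--Beltrami operator. On a non-symmetric domain it therefore does not annihilate (\ref{PS}), and it leads to other reproducing kernels. To our knowledge, no differential characterization of the Poisson--Szeg\H{o} integrals was known for any non-symmetric cone.

We give one here for all homogeneous cones, and for many others. We first introduce the objects in the statement. Details are in sections 2 and 4.

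Start from $V_0=\Omega_0=\{0\}$. For $j=1,\dots,r$ let $W_j$ be a Euclidean space of dimension $d_j\ge0$, with $d_1=0$. Let $\varphi_j:V_{j-1}\to\mathrm{Sym}(W_j)$ be any linear map which is positive definite on $\Omega_{j-1}$. Put $V_j=V_{j-1}\oplus W_j\oplus\R$ and
$$
M_j(y',v,t)=\begin{pmatrix}\varphi_j(y')&v\\ v^T&t\end{pmatrix},\qquad
\Omega_j=\{(y',v,t):\ y'\in\Omega_{j-1},\ M_j(y',v,t)>0\}.
$$
We call $\Omega=\Omega_r\subset V=V_r$ a \emph{triangular cone} of rank $r$. This is the construction of Rothaus \cite{R} without its equivariance condition. Every homogeneous cone is triangular (Proposition \ref{homog}). Functions on $V_j$ are regarded as functions on $V$ by projection.

Let $\delta_j=\det M_j/\det\varphi_j$ and $\sigma_j=1+d_j/2$. For $a,b\in\C^r$ set
$$
F_a(\zeta)=\prod_{j=1}^r(\det\varphi_j(\zeta))^{-1/2}\,\delta_j(\zeta)^{-a_j},\qquad \gamma=a+b-\sigma .
$$
The Poisson transform of a function $f$ on $V$ is
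\begin{equation}\label{Poisson}
P_{a,b}f(y+ix)=\int_VK(x-x_1,y)f(x_1)\,dx_1,\qquad
K(x,y)=\frac{F_a(y+ix)F_b(y-ix)}{c(a,b)F_\gamma(y)},
\end{equation}
where $c(a,b)$ is the constant (\ref{c}), which makes $P_{a,b}1=1$. For $a=b=\sigma$ this is the Poisson--Szeg\H{o} integral.

Write an element of $V_j^*$ as $\xi=(\xi',\omega,\lambda)$, with $\ip\xi{(y',v,t)}=\ip{\xi'}{y'}+2\ip\omega v+\lambda t$. Its Schur complement $\hat\xi\in V_{j-1}^*$ is given by
$$
\ip{\hat\xi}{y'}=\ip{\xi'}{y'}-\lambda^{-1}\ip{\varphi_j(y')\omega}{\omega}.
$$
Starting from $\xi\in V^*$ and iterating, we get an element of each $V_j^*$. Denote its last two components by $\pi_j(\xi)=(\omega_j(\xi),\lambda_j(\xi))\in W_j\oplus\R$. Define, downwards from $\Pi_r=1$,
$$
Q_j=\lambda_j\Pi_j,\qquad \Pi_{j-1}=Q_j\cdots Q_r .
$$
Finally put
$$
Q=Q_1\cdots Q_r,\qquad R_a=Q\sum_{j=1}^r(a_j-\sigma_j)\frac{\nabla\lambda_j}{\lambda_j},
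$$
$$
h_j(y,\xi,\eta)=\Pi_j(\xi)\Pi_j(\eta)\Big[\ip{M_j(y)\pi_j(\xi)}{\pi_j(\eta)}+\tfrac12\big(b_j\lambda_j(\xi)+a_j\lambda_j(\eta)\big)\Big].
$$
These are polynomials, and $R_a$ takes its values in $V_\C$. Let $\p=\p/\p\zeta$ and $\pb=\p/\p\bar\zeta$, so that $R(\p)e^{\ip\xi\zeta}=R(\xi)e^{\ip\xi\zeta}$ for a polynomial $R$. The \emph{Hua operators} of $\D$ are
\begin{align}
\HH_ju&=h_j(y,\p,\pb)(F_\gamma u),\qquad j=1,\dots,r,\label{Hj}\\
\HH_0u&=2Q(\p)Q(\pb)(yF_\gamma u)+\big(R_a(\p)Q(\pb)+Q(\p)R_b(\pb)\big)(F_\gamma u).\label{H0}
\end{align}
Here $F_\gamma$ stands for $F_\gamma(y)$, and in (\ref{Hj}) the coefficients stand to the left of the derivatives. The operator $\HH_0$ is $V_\C$-valued and the others are scalar.

\begin{theorem}\label{main}
Let $\Omega$ be a triangular cone of rank $r$. Let $a,b\in\C^r$ satisfy, for $j=1,\dots,r$,
\begin{equation}\label{cond1}
\re\gamma_j>0,
\end{equation}
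\begin{equation}\label{cond2}
2a_j,\ 2b_j\notin\{0,-1,-2,\dots\}.
\end{equation}
Then $P_{a,b}$ is an isomorphism from $L^\infty(V)$ onto the space of all $u\in L^\infty(\D)$ which satisfy, in the sense of distributions,
\begin{equation}\label{system}
\HH_0u=0,\qquad \HH_1u=\dots=\HH_ru=0.
\end{equation}
\end{theorem}

The theorem has no analogue for general convex cones.

\begin{theorem}\label{square}
Let $\Omega=\{y\in\R^3:\ y_0>|y_1|+|y_2|\}$. There is a bounded real analytic function on $\D$ which is not the Poisson--Szeg\H{o} integral of a bounded function, but which is annihilated by every linear differential operator that annihilates all such integrals.
\end{theorem}

The division of (\ref{system}) into $r$ diagonal equations and a complementary part is modelled on the splitting $\HH_{\mathfrak h}+\HH_{\mathfrak s}$ in \cite{L,Sh,Bo}. There the diagonal part is used through spherical functions, which are not available here. We argue instead by induction on the rank. The equation $\HH_ru=0$ has order two and acts along the orbits of a Heisenberg group extended by dilations. It determines $u$ from its values on a boundary hypersurface. The operators $\HH_j$, $j<r$, are built so that these boundary values satisfy the diagonal equations of $\Omega_{r-1}$. It follows that $u$ is determined by any weak limit of $u(\varepsilon y+ix)$ as $\varepsilon\to0$ (Theorem \ref{unique}). Such a limit is a Laplace transform in $y$ (Theorem \ref{laplace}), and $\HH_0$ forces it to be independent of $y$. For symmetric domains, an induction along the same Heisenberg group was used for other purposes in \cite{BB}.

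\subsection{Consequences.}

The parameters $a=b=\sigma$ always satisfy (\ref{cond1}) and (\ref{cond2}). Moreover $R_\sigma=0$, and $F_\sigma$ is a constant multiple of $S$. Thus Theorem \ref{main} contains the following statement.

\begin{corollary}
Let $\Omega$ be a homogeneous cone. A bounded measurable function $u$ on $\D$ is the Poisson--Szeg\H{o} integral of a bounded function if and only if $U=S(y)u$ satisfies
$$
Q(\p)Q(\pb)(yU)=0,\qquad h_j(y,\p,\pb)U=0\quad(1\le j\le r),
$$
with $a=b=\sigma$.
\end{corollary}

\begin{corollary}
Assume (\ref{cond1}) and (\ref{cond2}), and let $1\le p<\infty$. The solutions of (\ref{system}) with $\operatorname{ess\,sup}_y\|u(y+i\,\cdot)\|_p<\infty$ are exactly the functions $P_{a,b}f$, where $f\in L^p(V)$ if $p>1$ and $f$ is a finite complex measure if $p=1$.
\end{corollary}

\pf These Poisson transforms have the stated properties by Propositions \ref{kernel} and \ref{necessity}. Conversely, let $u$ be such a solution and let $u_k$ be its mollifications in $x$. They are bounded solutions, so $u_k=P_{a,b}f_k$. By Proposition \ref{kernel}(iii) the $f_k$ are bounded in $L^p$. A subsequence converges weak$^*$ to a function or measure $f$. Since $K(\cdot,y)\in L^1\cap C_0$, we get $u=P_{a,b}f$. \qed

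The third consequence concerns the number of equations. It is proved in section 7.

\begin{corollary}\label{few}
There is an explicit homogeneous polynomial map $B:V^*\to V^*$ such that Theorem \ref{main} remains true when $\HH_0u=0$ is replaced by the scalar equation $\ip{B(\p)}{\HH_0u}=0$. Hence $r+1$ scalar equations suffice.
\end{corollary}

\begin{remark}\rm
Let $\Omega$ be irreducible and symmetric, with determinant $\Delta$ and root multiplicity $m$. Take $a_j=\alpha-\frac m2(r-j)$ and $b_j=\beta-\frac m2(r-j)$. Then $F_a=\Delta^{-\alpha}$ and $F_b=\Delta^{-\beta}$. Up to a constant and a power of $\Delta(y)$, the kernel $K$ is then the line bundle kernel of \cite{Bo} in the unbounded realization. In the notation of that paper $\alpha,\beta=(\lambda+\eta\pm\nu)/2$, and (\ref{cond1}) reads $\re\lambda>\eta-1$.
\end{remark}

\begin{remark}\rm
The operator $\HH_j$, $j\ge1$, has order $2^{r-j+1}$. For $r\ge2$ the system is not elliptic, and a growth condition is essential: $U/F_\gamma$ is a solution whenever $U$ depends only on the variables of $(V_{r-1})_\C$. So Theorem \ref{main} does not contain the hyperfunction theorems known for symmetric cones. We also leave open the case of non-symmetric Siegel domains of the second kind.
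\end{remark}

Section 2 collects the facts we need on triangular cones. Section 3 proves a uniqueness theorem for one second order equation. Section 4 gives the basic properties of $P_{a,b}$ and of the Hua operators. Theorem \ref{main} is proved in sections 5, 6 and 7, and Theorem \ref{square} in section 8.

\section{Preliminaries and notations}

\subsection{Triangular cones.}

A prime refers to the cone $\Omega'=\Omega_{r-1}$. Thus we write $V'$, $\D'$, $F'_a$, $h_j'$ and so on, the last components of $a,b,\gamma$ being dropped. We write $W,d,\varphi,M,\delta$ for $W_r,d_r,\varphi_r,M_r,\delta_r$. Inner products are extended bilinearly.

For $\zeta=(\zeta',w,\tau)=y+ix\in\D$ we put $y=(y',v,t)$, $x=(x',x'',s)$ and
$$
Y=\varphi(y'),\quad n=Y^{-1}v,\quad \rho=\delta(y)=t-\ip{Yn}n,\quad Z=\varphi(\zeta'),\quad z=Z^{-1}w .
$$
Then $(x,y',n,\rho)\in V\times\Omega'\times W\times(0,\infty)$ are global coordinates on $\D$.

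We have $\delta(\zeta)=\tau-\ip zw$ and $M(\zeta)(-z,1)=(0,\delta(\zeta))$. Therefore
\begin{equation}\label{redelta}
\re\delta(\zeta)=\ip{M(y)(-z,1)}{(-\bar z,1)}=\rho+\ip{Y(z-n)}{\bar z-n}\ \ge\ \rho .
\end{equation}
The powers of the $\delta_j$ are principal powers. The function $(\det Z)^{-1/2}$ is the holomorphic branch on $\{\re Z>0\}$ which is positive for real $Z$.

\begin{proposition}[see \cite{V,R}]\label{homog}
Every homogeneous cone is linearly isomorphic to a triangular cone.
\end{proposition}

\pf We use Ishi's matrix realization, see \cite{GI}. It identifies a homogeneous cone of rank $r$ with the set of positive definite symmetric block matrices $(y_{lk})_{1\le k,l\le r}$ with scalar diagonal blocks and with $y_{lk}\in\mathcal V_{lk}$ for $l>k$. Here the $\mathcal V_{lk}$ are spaces of real matrices such that
$$
\mathcal V_{lk}\mathcal V_{kj}\subset\mathcal V_{lj},\quad \mathcal V_{lj}\mathcal V_{kj}^T\subset\mathcal V_{lk}\quad(j<k<l),\qquad AA^T\in\R I\quad(A\in\mathcal V_{lk}).
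$$
Let $y'$ consist of the first $r-1$ block rows and columns, and let $(v,tI)$ be the last block row. Give $W=\bigoplus_{k<r}\mathcal V_{rk}$ the inner product defined by $v_1v_2^T+v_2v_1^T=2\ip{v_1}{v_2}I$. The map $\varphi(y')v=vy'$ preserves $W$. It is symmetric, and it is positive definite if $y'>0$. In that case $vy'^{-1}=\varphi(y')^{-1}v\in W$, and the symmetric matrix $vy'^{-1}v^T$ equals $\ip{\varphi(y')^{-1}v}vI$. Hence $y>0$ if and only if $y'>0$ and $t>\ip{\varphi(y')^{-1}v}v$. We conclude by induction. \qed

Chordal graphs give other examples. Consider the symmetric matrices specified only on the vertices and edges of such a graph, and positive definite on each clique. They form a triangular cone: order the vertices so that the earlier neighbours of each vertex form a clique. For the path with four vertices this cone is already not homogeneous \cite{LM,I1}.

\subsection{The dual cone.}

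For $j<r$ put $k=2^{r-1-j}$. Since $\Pi_{j-1}=\lambda_j\Pi_j^2$, downward induction gives $\Pi_j(\xi)=\lambda^k\Pi'_j(\hat\xi)$. Hence
\begin{equation}\label{rec}
Q_j(\xi)=\lambda^kQ_j'(\hat\xi),\qquad
h_j(y,\xi,\eta)=\lambda_r(\xi)^k\lambda_r(\eta)^k\,h'_j(y',\hat\xi,\hat\eta).
\end{equation}
The map $\xi\mapsto\lambda\hat\xi$ is quadratic. By induction on $r$, it follows that $Q_j$ and $\Pi_j\omega_j$ are homogeneous polynomials of degree $2^{r-j}$. Likewise $h_j$ is a polynomial of degree at most $2^{r-j}$ in each of $\xi$ and $\eta$.

Let $N=\deg Q$. As $\lambda_j=Q_j/(Q_{j+1}\cdots Q_r)$, the map $R_a$ is a homogeneous polynomial of degree $N-1$. Put
$$
T_a(\xi)=\prod_j\lambda_j(\xi)^{a_j-\sigma_j},\qquad \Gamma_\Omega(a)=\prod_j\pi^{d_j/2}\Gamma(a_j).
$$
Formula (\ref{gind}) below is due to Gindikin \cite{G} for homogeneous cones. See \cite{LM,I2} for non-homogeneous versions. In it, $d\xi$ is Lebesgue measure in the components of $\xi$.

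\begin{lemma}\label{dual}
(i) We have $\Omega^*=\{\xi:\ Q_j(\xi)>0\ \text{for all }j\}$. The functions $(\omega_j,\lambda_j)$ map it diffeomorphically onto $\prod_j(W_j\times(0,\infty))$, and $d\xi=\prod_jd\omega_j\,d\lambda_j$.

(ii) If $\re a_j>0$ for all $j$, then
\begin{equation}\label{gind}
\int_{\Omega^*}e^{-\ip\xi\zeta}\,T_a(\xi)\,d\xi=\Gamma_\Omega(a)F_a(\zeta),\qquad\zeta\in\D .
\end{equation}

(iii) For all $a\in\C^r$ we have $Q(\p)(\zeta F_a)+R_a(\p)F_a=0$.
\end{lemma}

\pf For $\lambda\ne0$,
\begin{equation}\label{pair}
\ip\xi y=\ip{\hat\xi}{y'}+\lambda\rho+\lambda\ip{Y(n+\omega/\lambda)}{n+\omega/\lambda}.
\end{equation}
On $\Omega^*$ we have $\lambda>0$. On $\{\lambda>0\}$ the map $\xi\mapsto(\hat\xi,\omega,\lambda)$ is a measure preserving diffeomorphism. By (\ref{pair}), such a $\xi$ is nonnegative on $\Omega$ if and only if $\hat\xi$ is nonnegative on $\Omega'$. Taking interiors gives (i) by induction.

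For $\zeta=y$, the integration in $\omega$ and $\lambda$ yields the factor $\pi^{d/2}\Gamma(a_r)(\det Y)^{-1/2}\rho^{-a_r}$. This gives (ii) by induction and holomorphy.

For (iii), write $T_a=\prod_j Q_j^{s_j}$ with $s_j=a_j-\sigma_j-\sum_{l<j}(a_l-\sigma_l)$. The conditions $\re s_j>1$ define a nonempty open set of parameters $a$, on which (ii) applies. For these $a$, the function $T_a$ extended by zero is $C^1$ on $V^*$, and $Q\nabla T_a=R_aT_a$. Integration by parts shows that $\Gamma_\Omega(a)\zeta F_a$ is the Laplace transform of $\nabla T_a$. Since $Q$ and $R_a$ have opposite parity, (iii) holds for these $a$. It holds for all $a$ because $F_a$ is entire in $a$. \qed

\section{Bounded solutions of an equation of rank one}

In this section $a,b$ are complex numbers with $2a,2b\notin\{0,-1,\dots\}$, and $\gamma=a+b-1-d/2$ has positive real part. Let $Y$ be a fixed positive definite operator on $W$. On $\{(x'',n,s,\rho)\}=W\times W\times\R\times(0,\infty)$ put $X=\p_{x''}+2n\p_s$ and
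\begin{equation}\label{L}
L=\rho(\p_\rho^2+\p_s^2)+(1-\gamma)\p_\rho+i(a-b)\p_s+\tfrac14\ip{YX}X+\tfrac14\ip{Y^{-1}\p_n}{\p_n}.
\end{equation}

\begin{theorem}\label{rankone}
Let $u$ be a bounded smooth solution of $Lu=0$ which tends to $0$ pointwise as $\rho\to0$. Then $u=0$.
\end{theorem}

As the coefficients are complex, we use separation of variables in place of the maximum principle.

\begin{lemma}\label{ode}
Let $O$ be an open subset of a Euclidean space, and let $q_0,q_1\in C^\infty(O)$. Suppose that the equation
\begin{equation}\label{odeq}
\rho f''+(1-\gamma)f'=(q_0+\rho q_1)f
\end{equation}
has a solution $E\in C^\infty(O\times(0,\infty))$ with the following two properties. As $\rho\to\infty$, $E$ and $E'$ decrease in $C^\infty(O)$ faster than any power of $\rho$. As $\rho\to0$, $E$ converges in $C^\infty(O)$ to a function without zeros.

Let $f$ be a solution of (\ref{odeq}) with values in a bounded set of distributions on $O$, such that $f(\rho)\to0$ as $\rho\to0$. Then $f=0$.
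\end{lemma}

\pf Since $(\rho^{1-\gamma}f')'=\rho^{-\gamma}(q_0+\rho q_1)f$, the derivative $f'$ grows at most polynomially at infinity. The Wronskian $\rho^{1-\gamma}(Ef'-E'f)$ is independent of $\rho$ and tends to $0$ at infinity, so it vanishes. On a relatively compact open subset of $O$, and for small $\rho$, the quotient $f/E$ is thus defined and independent of $\rho$. It tends to $0$, so $f=0$ there. The fundamental matrix of (\ref{odeq}) is smooth in the parameters, so $f=0$ for all $\rho$. \qed

\noindent\textbf{Proof of Theorem \ref{rankone}.} In the variables $Y^{-1/2}x''$ and $Y^{1/2}n$ we have $Y=I$. Take the Fourier transform $\hat u$ in $(x'',s)$, with dual variables $(\kappa,\theta)$. The operator $\ip XX+\ip{\p_n}{\p_n}$ becomes $\Delta_n-|\kappa+2\theta n|^2$. For $\theta\neq0$ its eigenfunctions are
$$
\psi_\mu\big(|2\theta|^{1/2}(n+\kappa/2\theta)\big),\qquad\mu\in\mathbb N^d,
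$$
where the $\psi_\mu$ are the Hermite functions. The eigenvalues are $-2|\theta|(2|\mu|+d)$.

Pairing $\hat u$ in $n$ with such an eigenfunction gives a distribution $f_\mu(\rho)$ on $O=\{(\kappa,\theta):\theta\ne0\}$. Its value on a test function is the integral of $u(\cdot,\rho)$ against a Schwartz function. So $f_\mu$ is bounded and tends to $0$ as $\rho\to0$. It satisfies (\ref{odeq}) with
$$
q_1=\theta^2,\qquad q_0=|\theta|(|\mu|+d/2)+(a-b)\theta .
$$
For $\theta>0$ this equation has the solution
$$
E=e^{-\theta\rho}\,\Psi\big(a-\gamma+|\mu|/2,\ 1-\gamma;\ 2\theta\rho\big),
$$
where $\Psi$ is Tricomi's confluent hypergeometric function. It decays exponentially at infinity. As $\rho\to0$ it tends to $\Gamma(\gamma)/\Gamma(a+|\mu|/2)\neq0$, see \cite[\S13.2]{O}. The convergence holds with all derivatives in $\theta$, by the Frobenius expansion at the origin, where the exponents are $0$ and $\gamma$. For $\theta<0$, replace $\theta$ by $|\theta|$ and $a$ by $b$.

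Lemma \ref{ode} gives $f_\mu=0$ for all $\mu$. Hermite expansions converge in the Schwartz topology, smoothly in parameters. Hence $\hat u$ is supported in $\{\theta=0\}$. Being bounded, $u$ is independent of $s$.

Now take the Fourier transform in $(x'',n)$, with dual variable $\kappa$. It satisfies (\ref{odeq}) on $O=\{\kappa\ne0\}$ with $q_1=0$ and $q_0=|\kappa|^2/4$. Lemma \ref{ode} applies with
$$
E=\int_0^\infty e^{-t-|\kappa|^2\rho/4t}\,t^{\gamma-1}dt,
$$
whose limit at $\rho=0$ is $\Gamma(\gamma)$. So $u$ depends only on $\rho$, and $u=C_1+C_2\rho^\gamma$. Boundedness gives $C_2=0$, and the boundary condition gives $C_1=0$. \qed

\section{The Poisson transform and the Hua operators}

In sections 4--7 we assume (\ref{cond1}) and (\ref{cond2}). For $\varepsilon>0$ we put
$$
D_\varepsilon u(y+ix)=u(\varepsilon y+ix).
$$

\subsection{The Poisson transform.}

Set
\begin{equation}\label{c}
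c(a,b)=\prod_{j=1}^r2^{2-a_j-b_j}\,\pi^{\sigma_j}\,\frac{\Gamma(\gamma_j)}{\Gamma(a_j)\Gamma(b_j)}\ \neq0 .
\end{equation}

\begin{proposition}\label{kernel}
(i) We have the Hua type integral
$$
\int_VF_a(y+ix)F_b(y-ix)\,dx=c(a,b)F_\gamma(y).
$$
(ii) We have $\sup_y\|K(\cdot,y)\|_1<\infty$. Moreover $K(\cdot,y)\in C_0(V)$, with supremum norm locally bounded in $y$.

\noindent(iii) If $f\in L^\infty(V)$, then $D_\varepsilon P_{a,b}f\to f(x)$ weak$^*$ in $L^\infty(\D)$ as $\varepsilon\to0$.
\end{proposition}

\pf We have $z-n=iZ^{-1}\tilde x$ with $\tilde x=x''-\varphi(x')n$. By (\ref{redelta}),
$$
A:=\re\delta(\zeta)=\rho+\ip{C\tilde x}{\tilde x},\qquad C=\bar Z^{-1}YZ^{-1}=\re Z^{-1},
$$
and $\det C=\det Y/|\det Z|^2$. Also $\operatorname{Im}\delta(\zeta)-s$ does not depend on $s$. Cauchy's beta integral gives
$$
\int_\R\delta^{-a_r}\bar\delta^{-b_r}ds=2\pi(2A)^{1-a_r-b_r}\frac{\Gamma(a_r+b_r-1)}{\Gamma(a_r)\Gamma(b_r)} .
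$$
Next,
$$
\int_WA^{1-a_r-b_r}dx''=\frac{\pi^{d/2}\Gamma(\gamma_r)}{\Gamma(a_r+b_r-1)}\,\rho^{-\gamma_r}\,\frac{|\det Z|}{(\det Y)^{1/2}} .
$$
The factor $|\det Z|$ cancels $(\det Z)^{-1/2}(\det\bar Z)^{-1/2}$. So (i) follows by induction when $a=b$ is real, the integrand being positive. In general the integrand is bounded by a constant times $|F_\alpha(\zeta)|^2$, with $\alpha=\re(a+b)/2$. This justifies the same computation for all $a,b$, and it gives the $L^1$ bound in (ii).

Since $\re(a_j+b_j)>1$ and $|\delta_j(\zeta)|\ge\delta_j(y)$, we have $|K(x,y)|\le C(y)\prod_j|\det M_j(\zeta)|^{-1}$ with $C(y)$ continuous. Each $|\det M_j(\zeta)|$ is at least $\det M_j(y)$, and it tends to infinity with $M_j(x)$. The map $x\mapsto(M_j(x))_j$ is injective, so (ii) follows.

Finally $K(x,\varepsilon y)=\varepsilon^{-\dim V}K(x/\varepsilon,y)$. For fixed $y$ this is an approximate identity. With the uniform bound in (ii), this gives (iii). \qed

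\subsection{The Hua operators.}

For $m\in W$ and $c>0$ consider the linear automorphisms of $\D$
\begin{align*}
\nu_m(\zeta',w,\tau)&=(\zeta',\ w+Zm,\ \tau+2\ip mw+\ip{Zm}m),\\
A_c(\zeta',w,\tau)&=(\zeta',\ cw,\ c^2\tau).
\end{align*}
Let $\NN$ be the nilpotent group of the maps $g_{x,n}:\zeta\mapsto\nu_n\zeta+ix$. The point with coordinates $(x,y',n,\rho)$ is $g_{x,n}(y',0,\rho)$.

\begin{lemma}\label{inv}
Each equation $\HH_ju=0$, $1\le j\le r$, is invariant under $\NN$ and under the maps $A_c$. All the equations (\ref{system}) are invariant under the translations in $x$ and under the dilations $\zeta\mapsto\varepsilon\zeta$.
\end{lemma}

\pf The coefficients do not depend on $x$, and each operator is homogeneous under dilations. This gives the second assertion.

Let $g=\nu_m$ or $g=A_c$. Then $F_\gamma\circ g$ is a constant multiple of $F_\gamma$. The map $g$ fixes $y'$. Its transpose $g^T$ fixes $\hat\xi$, and it sends $(\omega,\lambda)$ to $(\omega+\lambda m,\lambda)$, respectively to $(c\omega,c^2\lambda)$. Also $M(gy)=GM(y)G^T$, with $G=\left(\begin{smallmatrix}I&0\\ m^T&1\end{smallmatrix}\right)$, respectively $G=\left(\begin{smallmatrix}I&0\\0&c\end{smallmatrix}\right)$. From the definition of $h_r$ and from (\ref{rec}), $h_j(y,g^T\xi,g^T\eta)$ is a nonzero constant multiple of $h_j(gy,\xi,\eta)$. This is the first assertion. \qed

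For $e\in V'$, the operator with symbol $\lambda\ip{\hat\xi}e$ is
$$
\Theta_e=\p_\tau\p_e-\tfrac14\ip{\varphi(e)\p_w}{\p_w},
$$
where $\p_e$ is the holomorphic derivative in $\zeta'$ in the direction $e$. This is the heat operator of the theory of theta functions. If $R$ is a monomial of degree $l\le k$ on $V'^*$, then $\lambda^kR(\hat\xi)$ is the symbol of an operator
\begin{equation}\label{mono}
\p_\tau^{\,k-l}\,\Theta_{e_1}\cdots\Theta_{e_l}.
\end{equation}
For $\psi$ holomorphic on the right half-plane, put $G_\psi(\zeta)=(\det Z)^{-1/2}\psi(\delta(\zeta))$.

\begin{lemma}\label{heat}
Let $U'$ be a distribution on $\D'$. Then
$$
\Theta_e\big(G_\psi(\zeta)U'\big)=G_{\psi'}(\zeta)\,\p_eU',\qquad \p_\tau\big(G_\psi(\zeta)U'\big)=G_{\psi'}(\zeta)\,U' .
$$
The same formulas hold with $G_\psi(y)$ on the left and $\frac12G_{\psi'}(y)$ on the right. They also hold for the antiholomorphic operators, with $\bar\zeta$ in place of $\zeta$.
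\end{lemma}

\pf We have $\p_e\delta=\ip{\varphi(e)z}z$ and $\p_w\delta=-2z$. Hence $\p_\tau\p_eG_\psi$ and $\frac14\ip{\varphi(e)\p_w}{\p_w}G_\psi$ are both equal to
$$
(\det Z)^{-1/2}\Big[\ip{\varphi(e)z}z\,\psi''(\delta)-\tfrac12\operatorname{tr}\big(Z^{-1}\varphi(e)\big)\,\psi'(\delta)\Big].
$$
So $\Theta_eG_\psi=0$, and the Leibniz rule gives the formulas. For $G_\psi(y)$, use $y=(\zeta+\bar\zeta)/2$. \qed

\begin{proposition}\label{pullback}
Let $u(\zeta)=u'(\zeta')$ and $1\le j<r$. Then $\HH_ju=0$ if and only if $\HH'_ju'=0$.
\end{proposition}

\pf We have $F_\gamma u=G_\psi(y)F'_\gamma u'$ with $\psi(\rho)=\rho^{-\gamma_r}$. By (\ref{rec}), (\ref{mono}) and Lemma \ref{heat},
$$
\HH_ju=4^{-k}\,G_{\psi^{(2k)}}(y)\,\HH'_ju',\qquad k=2^{r-1-j}.
$$
The function $\psi^{(2k)}$ has no zeros, because $\re\gamma_r>0$. \qed

\section{Necessity of the conditions}

\begin{proposition}\label{necessity}
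Let $f\in L^p(V)$, $1\le p\le\infty$, or let $f$ be a finite measure. Then $P_{a,b}f$ satisfies (\ref{system}).
\end{proposition}

\pf By translation invariance and Fubini's theorem it is enough to treat the kernel. So we may take $F_\gamma u=U:=F_a(\zeta)F_b(\bar\zeta)$.

We have $(\frac12\p_w,\p_\tau)F_a=-a_r\delta^{-1}F_a\cdot(-z,1)$. By (\ref{redelta}), the second order part of $h_r(y,\p,\pb)$ applied to $U$ gives
$$
\frac{a_rb_r}{\delta\bar\delta}\cdot\frac{\delta+\bar\delta}2\,U .
$$
The first order part gives $-\frac12a_rb_r(\delta^{-1}+\bar\delta^{-1})U$. Hence $\HH_ru=0$.

Let $j<r$. Write $F_a=G_\psi F'_a$ and $F_b=G_\chi F'_b$, with $\psi(\rho)=\rho^{-a_r}$ and $\chi(\rho)=\rho^{-b_r}$. By (\ref{rec}), (\ref{mono}) and Lemma \ref{heat},
$$
h_j(y,\p,\pb)U=G_{\psi^{(k)}}(\zeta)\,G_{\chi^{(k)}}(\bar\zeta)\ h'_j(y',\p,\pb)\big(F_a'(\zeta')F'_b(\bar\zeta')\big).
$$
This vanishes by induction on $r$.

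Finally $2yU=\zeta F_a(\zeta)\cdot F_b(\bar\zeta)+F_a(\zeta)\cdot\bar\zeta F_b(\bar\zeta)$. So $\HH_0u=0$ by Lemma \ref{dual}(iii). \qed

\section{The solutions of the diagonal system}

Let $\B$ be the space of all $u\in L^\infty(\D)$ with $\HH_1u=\dots=\HH_ru=0$. It is weak$^*$ closed, and it is invariant under $\NN$ and the $A_c$. We prove two theorems about it.

\begin{theorem}\label{unique}
Let $u\in\B$. If $D_{\varepsilon_k}u\to0$ weak$^*$ for some sequence $\varepsilon_k\to0$, then $u=0$.
\end{theorem}

For $\xi\in\Omega^*$ put $m_j=-\omega_j/\lambda_j$ and $\mathbf m(\xi)=(m_1,\dots,m_r)$.

\begin{theorem}\label{laplace}
Let $u\in\B$ be independent of $x$. There is a unique $\phi\in L^\infty(W_1\times\dots\times W_r)$ such that
\begin{equation}\label{rep}
F_\gamma(y)u(y)=\frac1{\Gamma_\Omega(\gamma)}\int_{\Omega^*}e^{-\ip\xi y}\,T_\gamma(\xi)\,\phi(\mathbf m(\xi))\,d\xi
\end{equation}
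for almost all $y$. Moreover $\|\phi\|_\infty\le\|u\|_\infty$.
\end{theorem}

Both statements are trivial for $r=0$, when $\D$ is a point. The induction step needs the explicit form of $\HH_r$.

\subsection{The fibre component.}

\begin{proposition}\label{fibre}
In the coordinates $(x,y',n,\rho)$ we have $4\HH_ru=F_\gamma\,Lu$, where $L$ is the operator (\ref{L}) with $Y=\varphi(y')$ and parameters $a_r,b_r,\gamma_r$.
\end{proposition}

\pf We have $\p_t=\p_\rho$ and $\p_v=Y^{-1}\p_n-2n\p_\rho$. So
$$
\mathcal Z:=\tfrac12\p_w+n\p_\tau=\tfrac14(Y^{-1}\p_n-iX).
$$
Completing the square gives
$$
\ip{M(y)(\omega,\lambda)}{(\tilde\omega,\tilde\lambda)}=\rho\lambda\tilde\lambda+\ip{Y(\omega+\lambda n)}{\tilde\omega+\tilde\lambda n}.
$$
Since $\sum_{i,l}Y_{il}\mathcal Z_in_l=d/4$, the last term is the symbol, with coefficients on the left, of
$$
\tfrac12\sum_{i,l}Y_{il}(\mathcal Z_i\bar{\mathcal Z}_l+\bar{\mathcal Z}_l\mathcal Z_i)-\tfrac d8\p_\rho
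=\tfrac1{16}\big(\ip{YX}X+\ip{Y^{-1}\p_n}{\p_n}\big)-\tfrac d8\p_\rho .
$$
Using $a_r+b_r-d/2=1+\gamma_r$, we find that $4h_r(y,\p,\pb)$ is the operator (\ref{L}) with $1+\gamma_r$ in place of $1-\gamma_r$. Conjugation by $\rho^{-\gamma_r}$ turns it into $L$. The remaining factor of $F_\gamma$ depends only on $y'$. \qed

\subsection{Boundary values.}

We call a bounded Borel function $u$ representing an element of $\B$ \emph{regular} if it has the following two properties.

(a) For every $y'$ it is smooth in $(x,n,\rho)$ and satisfies $Lu=0$.

(b) Each of its derivatives in $(x,n)$ is bounded, uniformly in $(y',\rho)$, when $(x,n)$ stays in a bounded set.

Regularity is preserved by $\NN$.

\begin{lemma}\label{smooth}
Let $u\in\B$ and $\chi\in C_c^\infty(\NN)$. Then $u^\chi=\int_\NN\chi(g)\,(u\circ g)\,dg$ has a regular representative. If $u$ is independent of $x$, so is $u^\chi$. As $\chi$ runs through an approximate identity, $u^\chi\to u$ weak$^*$.
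\end{lemma}

\pf We have $u^\chi\in\B$ by Lemma \ref{inv}. The bounds in (b) follow from
$$
u^\chi(x,y',n,\rho)=\int_\NN\chi(gg_{x,n}^{-1})\,u\big(g(y',0,\rho)\big)\,dg .
$$
The operator $L$ contains no derivative in $y'$. So for almost every $y'$ the equation $Lu^\chi=0$ holds in the sense of distributions in $(x,n,\rho)$. It expresses $\p_\rho(\rho^{1-\gamma_r}\p_\rho u^\chi)$ through derivatives in $(x,n)$. By iteration all derivatives in $(x,n,\rho)$ are locally bounded. We take the smooth representative for these $y'$, and $0$ on a Borel null set containing the others. The last two assertions are clear. \qed

Fix $\varkappa$ with $0<\varkappa<\min(1,\re\gamma_r)$, and put $\Lambda(y')=1+\|Y\|+\|Y^{-1}\|$.

\begin{proposition}\label{bv}
Let $u$ be regular.

(i) The limit $\beta u(x,y',n)=\lim_{\rho\to0}u(x,y',n,\rho)$ exists everywhere. For $(x,n)$ in a bounded set it is Lipschitz in $(x,n)$, uniformly in $y'$, and
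\begin{equation}\label{rate}
|u(x,y',n,\rho)-\beta u(x,y',n)|\le C\,(\Lambda(y')\rho)^\varkappa
\end{equation}
with $C$ independent of $y'$ and $\rho$.

(ii) The function $u^\flat(y'+ix')=\beta u((x',0,0),y',0)$ belongs to $\B'$.
\end{proposition}

\pf (i) Put $f(t)=u(x,y',n,t/\Lambda(y'))$ and $f_1=tf'$, for $0<t\le1$. The equation $\rho Lu=0$ and property (b) give $tf_1'-\gamma_rf_1=O(t)$, uniformly in $y'$. Integrating, we get $f_1(t)=f_1(1)t^{\gamma_r}+O(t^\varkappa)$. Hence $f(0+)$ exists and
$$
f(t)-f(0+)=\gamma_r^{-1}f_1(1)\,t^{\gamma_r}+O(t^\varkappa).
$$
Since $u$ is bounded, the case $t=1$ shows that $f_1(1)=O(1)$. This proves (\ref{rate}) for $\Lambda\rho\le1$, and it is trivial for $\Lambda\rho>1$. The Lipschitz bound follows from (b).

(ii) We have $(u\circ A_c)(x,y',n,\rho)=u((x',cx'',c^2s),y',cn,c^2\rho)$. By (i), these elements of $\B$ converge boundedly and pointwise to $u^\flat(\zeta')$ as $c\to0$. So the function $\zeta\mapsto u^\flat(\zeta')$ lies in $\B$. Now apply Proposition \ref{pullback}. \qed

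\subsection{Proof of Theorem \ref{unique}.}

The operators $D_\varepsilon$ commute with the action of $\NN$. So $u\circ g$ satisfies the hypothesis for every $g\in\NN$, and by dominated convergence so does $u^\chi$. By Lemma \ref{smooth} we may assume that $u$ is regular.

In our coordinates $D_\varepsilon u(x,y',n,\rho)=u(x,\varepsilon y',n,\varepsilon\rho)$. For $\varepsilon\le1$ we have $\varepsilon\Lambda(\varepsilon y')\le\Lambda(y')$. Proposition \ref{bv}(i) therefore gives
\begin{equation}\label{compare}
|D_\varepsilon u(x,y',n,\rho)-D_\varepsilon u^\flat(y'+ix')|\le C\big(\rho^\varkappa+|x''|+|s|+|n|\big)
\end{equation}
for $(x,y',n)$ in a compact set, with $C$ independent of $\varepsilon\le1$.

Let $\psi\in C_c^\infty(\D')$. Let $\psi_1(x'',s,n,\rho)\ge0$ be a test function of integral one, supported where the last bracket in (\ref{compare}) is less than some $\epsilon_1<1$. Integrate against $\psi\psi_1$, use (\ref{compare}), and let $\varepsilon=\varepsilon_k\to0$. We get
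$$
\limsup_k\Big|\int_{\D'}\psi\,D_{\varepsilon_k}u^\flat\Big|\le C\|\psi\|_1\,\epsilon_1 .
$$
As $\epsilon_1$ is arbitrary, $D_{\varepsilon_k}u^\flat\to0$ weak$^*$. By Proposition \ref{bv}(ii) and the induction hypothesis, $u^\flat=0$ almost everywhere. Since $u^\flat$ is continuous in $x'$, it follows that $\beta u(0,y',0)=0$ for almost all $y'$.

Apply this to $u\circ g_{x,n}$, for $(x,n)$ in a countable dense set. By continuity, for almost every $y'$ we have $\beta u(x,y',n)=0$ for all $(x,n)$. For such $y'$ and any $x'$, Theorem \ref{rankone} shows that $u$ vanishes on the fibre over $y'+ix'$. Hence $u=0$. \qed

\subsection{Proof of Theorem \ref{laplace}.}

The integral in (\ref{rep}) converges absolutely by Lemma \ref{dual}(ii). Uniqueness follows from the injectivity of the Laplace transform. By Lemma \ref{smooth} and the weak$^*$ compactness of balls in $L^\infty$, it suffices to prove existence and the bound for regular $u$.

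For $m\in W$, the function $\beta u(\cdot,m)=(u\circ\nu_m)^\flat$ lies in $\B'$ and is independent of $x'$. By induction it is represented by some $\phi_m\in L^\infty(W_1\times\dots\times W_{r-1})$, with $\|\phi_m\|_\infty\le\|u\|_\infty$. The induction hypothesis, applied to differences, shows that $m\mapsto\phi_m$ is locally Lipschitz. So the $\phi_m$ define a function $\phi\in L^\infty(W_1\times\dots\times W_r)$ with $\|\phi\|_\infty\le\|u\|_\infty$.

Let $F_\gamma u_1$ be the right side of (\ref{rep}) for this $\phi$. Substitute $\omega=-\lambda m$, use (\ref{pair}), and integrate in $\hat\xi$ and $\lambda$. For almost every $y'$ we obtain
$$
u_1(y',n,\rho)=\frac{\Gamma(\gamma_r+d/2)}{\pi^{d/2}\,\Gamma(\gamma_r)}\int_W
\frac{(\det Y)^{1/2}\,\rho^{\gamma_r}}{\big(\rho+\ip{Y(n-m)}{n-m}\big)^{\gamma_r+d/2}}\ \beta u(y',m)\,dm .
$$
The kernel in this formula has integral one, and it is an approximate identity as $\rho\to0$. Differentiation shows that it is annihilated by
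$$
\rho\p_\rho^2+(1-\gamma_r)\p_\rho+\tfrac14\ip{Y^{-1}\p_n}{\p_n}.
$$
So $u_1(y',\cdot)$ is a bounded smooth solution of $Lu_1=0$ with the same boundary values as $u(y',\cdot)$. By Theorem \ref{rankone}, $u_1=u$. \qed

\section{The sufficiency of the conditions}

The equation $\HH_0u=0$ enters through the following Liouville property.

\begin{proposition}\label{liouville}
A bounded solution of (\ref{system}) which is independent of $x$ is constant.
\end{proposition}

\pf Write $u$ in the form (\ref{rep}). Let $\mu=T_\gamma\cdot(\phi\circ\mathbf m)$ on $\Omega^*$, and $\mu=0$ elsewhere. On functions of $y$ we have $\p=\pb=\frac12\p_y$. Moreover $R_a+R_b=R_\gamma$. Hence $\HH_0u$ is $2^{1-2N}\Gamma_\Omega(\gamma)^{-1}$ times the Laplace transform of the distribution
$$
Q\,(Q\nabla\mu-R_\gamma\mu).
$$
This distribution becomes tempered after multiplication by $e^{-\ip\xi y}$, for every $y\in\Omega$. Its Laplace transform vanishes, so it is zero. Its restriction to $\Omega^*$ is
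\begin{equation}\label{grad}
Q^2\,T_\gamma\,\nabla(\phi\circ\mathbf m).
\end{equation}
The functions $Q$ and $T_\gamma$ have no zeros on the connected set $\Omega^*$, so $\phi$ is constant. By (\ref{gind}), $u$ is constant. \qed

\noindent\textbf{Proof of Theorem \ref{main}.} By Propositions \ref{kernel} and \ref{necessity}, $P_{a,b}$ maps $L^\infty(V)$ into the space of bounded solutions, and
$$
\|f\|_\infty\le\|P_{a,b}f\|_\infty\le C\|f\|_\infty .
$$

Let $u$ be a bounded solution of (\ref{system}). Choose $\varepsilon_k\to0$ such that $D_{\varepsilon_k}u$ converges weak$^*$ to some $u_0\in L^\infty(\D)$. The system is invariant under dilations. So $D_\varepsilon u$ satisfies the system obtained from (\ref{system}) by replacing $\p_x$ with $\varepsilon\p_x$. In the limit, $u_0$ satisfies the system obtained by replacing $\p_x$ with $0$.

Consequently, for each $\chi\in C_c^\infty(V)$, the function $\int_V\chi(x)u_0(y+ix)\,dx$ is a bounded solution of (\ref{system}) which depends only on $y$. It is constant by Proposition \ref{liouville}. Thus $\p_yu_0=0$. This means that $u_0(y+ix)=f(x)$ for some $f\in L^\infty(V)$.

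The function $u-P_{a,b}f$ belongs to $\B$. By Proposition \ref{kernel}(iii), $D_{\varepsilon_k}(u-P_{a,b}f)\to0$ weak$^*$. Theorem \ref{unique} now gives $u=P_{a,b}f$. \qed

\noindent\textbf{Proof of Corollary \ref{few}.} Let $m^1,\dots,m^q$ be linear coordinates on $W_1\times\dots\times W_r$. If $q=0$, then $\phi$ is automatically constant and we take $B=0$. Otherwise $r\ge2$.

By Lemma \ref{dual}(i), the $\lambda_j$ and the $m^i$ are coordinates on $\Omega^*$. Iterating (\ref{pair}) gives
$$
\ip\xi y=\sum_j\lambda_j\ip{M_j(y)(-m_j,1)}{(-m_j,1)} .
$$
So $\xi$ is a polynomial in these coordinates. In turn they are rational functions of $\xi$ whose denominators divide $Q$. Hence, for a large integer $l$,
$$
B(\xi)=Q(\xi)^l\sum_{i=1}^q\lambda_1^{\,i}\,\lambda_2^{\,q-i}\,\frac{\p\xi}{\p m^i}
$$
is a homogeneous polynomial map.

The equation $\ip{B(\p)}{\HH_0u}=0$ is invariant under translations in $x$ and under dilations. So we only have to check Proposition \ref{liouville} for it. By (\ref{grad}) it implies
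$$
\sum_{i=1}^q\lambda_1^{\,i}\,\lambda_2^{\,q-i}\,\frac{\p\phi}{\p m^i}=0 .
$$
The monomials are linearly independent and $\phi$ does not depend on the $\lambda_j$. So $\phi$ is constant. \qed

\section{A cone without a Hua system}

\noindent\textbf{Proof of Theorem \ref{square}.} Here $\Omega^*=\{\xi_0>\max(|\xi_1|,|\xi_2|)\}$. By (\ref{PS}) and Plancherel's formula, the Poisson--Szeg\H{o} integral of $e^{i\ip\theta x}$ is
\begin{equation}\label{char}
\frac{e^{i\ip\theta x}}{S(y)}\int_{(\Omega^*+\theta)\cap(\Omega^*-\theta)}e^{-\ip\xi y}\,d\xi .
\end{equation}
For real $p,q,c$ put
$$
u_{p,q,c}(y+ix)=\frac{e^{i(px_1+qx_2)}}{S(y)}\int_c^\infty e^{-ty_0}\,
\frac{2\sinh((t-p)y_1)}{y_1}\ \frac{2\sinh((t-q)y_2)}{y_2}\,dt .
$$
This function is real analytic in $(p,q,c,x,y)$.

Let $\theta=(0,p,q)$ with $p,q>0$. The domain of integration in (\ref{char}) is then $\{|\xi_1|<\xi_0-p,\ |\xi_2|<\xi_0-q\}$. So (\ref{char}) equals $u_{p,q,\max(p,q)}$.

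Let $\mathcal L$ be a linear differential operator, with arbitrary coefficients, which annihilates the Poisson--Szeg\H{o} integrals of all bounded functions. Fix a point of $\D$. The value of $\mathcal Lu_{p,q,p}$ at this point is analytic in $(p,q)$ and vanishes for $p>q>0$. So it vanishes for all $(p,q)$. The same holds for $\mathcal Lu_{p,q,q}$. Therefore $\mathcal L$ annihilates
$$
u=u_{2,3,3}-u_{2,3,2}=\frac{e^{i(2x_1+3x_2)}}{S(y)}\int_\Sigma e^{-\ip\xi y}\,d\xi ,
$$
where $\Sigma$ is the tetrahedron $\{|\xi_1|<\xi_0-2,\ |\xi_2|<3-\xi_0\}$.

Since $\Sigma\subset\Omega^*$, we have $0<|u|\le1$. Since $S(\varepsilon y)=\varepsilon^{-3}S(y)$, we have $D_\varepsilon u\to0$ pointwise. If $u$ were the Poisson--Szeg\H{o} integral of some $f\in L^\infty(V)$, then $D_\varepsilon u$ would converge weak$^*$ to $f$, because (\ref{PS}) is an approximate identity. This would give $f=0$ and $u=0$, a contradiction. \qed

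\end{document}
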